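# Gravity, Yang-Mills fields and spinors from one gauge group: an exact Lorentzian sector

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the Chakraborty-Peldán generalization of Ashtekar gravity to a family of theories in which the spatial metric is any covariant function of the electric field. All constraints are first class. For every gauge group, we couple spinors with a closed constraint algebra, and we determine which representations allow this coupling near the vacuum. For every compact gauge algebra, simple ones included, and every embedding of $su(2)$, one member of the family contains Einstein-Yang-Mills theory exactly. Its gauge coupling is independent of the cosmological constant, which may vanish. We give gauge invariant Lorentzian reality conditions that are preserved by the nonlinear evolution. They set the additional fields of a simple group to zero, and we prove that no local reality condition can keep all of those fields. The same proof shows that the original model has no local reality condition on its full field content for any compact gauge algebra larger than $su(2)$.

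## 1 Introduction

Ashtekar's variables [1] put gravity on the phase space of a gauge theory, so one may try to obtain the other interactions by enlarging the gauge group. Building on [2], Chakraborty and Peldán [3] found such a theory with only first class constraints and a simple metric. They left three problems open:

1. Yang-Mills theory appears only at lowest order, for fields that are weak on the scale of the cosmological constant.
2. No Lorentzian reality conditions were found.
3. No spinor coupling was found that closes the constraint algebra.

Covariant versions of the idea were developed in [4-7]. The closest to our work is that of Torres-Gomez and Krasnov [5]. They separated the gauge coupling from the cosmological constant, gave reality conditions for perturbations of flat space, and checked the interactions to cubic order. Fermions were not included, and the review [8] still describes their coupling to models of this type as problematic. Exact chiral formulations with Yang-Mills fields or spinors are known when the gravitational algebra is a separate summand from the start [9-13]. Spinors of a larger group can also be coupled through an independent soldering form [14]. As for reality, Krasnov and Mitsou [15] showed that the usual conditions are not preserved in a class of deformed $SO(3)$ theories, and a perturbative prescription was recently proposed in [16].

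In this paper we treat all three problems on the phase space of [3], without adding bosonic fields. We obtain four results.

**I.** The constraint algebra closes for any covariant metric $q_{ab}(E)$ and any potential. It keeps its form in the presence of spinors exactly when their coupling matrices obey the quaternion relations.

**II.** One choice of metric gives real Lorentzian Einstein-Yang-Mills theory as an exact invariant sector, also for simple groups.

**III.** The quaternion relations can be solved for every gauge group, in particular in the model of [3]. Near the vacuum we find all representations that carry a solution.

**IV.** A local reality condition on all the fields can exist only if the gravitational $su(2)$ is an ideal. Even then, none exists for the metric of [3], unless there are no other generators.

Result IV is related to a known fact about chiral massive fields of higher spin. In flat space, parity invariance of their cubic amplitudes requires non-minimal couplings with extra derivatives [17-19]. Our argument uses no amplitudes, and it allows any cosmological constant, any masses, and mixing with gauge fields.

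Section 2 defines the family and proves I. Sections 3, 4 and 5 prove II, III and IV. Appendix A gives the covariant action, and appendix B derives a wave equation used in section 5.

The indices $a,b,\dots$ are spatial, $i,j,\dots$ are $so(3)$ indices, and $A,A',\dots$ are two-spinor indices. Gauge indices are suppressed. Fields are complex until reality conditions are imposed, and Lorentzian signature corresponds to an imaginary lapse. We set $8\pi G=1$. Our $q_{ab}$ is not densitized, and $q$ is its determinant.

## 2 A family of arbitrary gauge group theories

### 2.1 The Hamiltonian

Let $\mathfrak g$ be a complex Lie algebra with a nondegenerate invariant symmetric form, written as a dot. The connection $A_a$ is conjugate to $E^a$, and $B^a=\frac12\epsilon^{abc}F_{bc}$. The spinor $\psi$ is a Grassmann odd spatial scalar in a representation $(\rho,V)$ of $\mathfrak g$, with momentum $\pi$.

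A theory is specified by three locally holomorphic functions of $E$ at a point. These are a gauge invariant nondegenerate metric $q_{ab}$, a gauge invariant density $U$, and a gauge covariant vector $I^a\in\mathrm{End}\,V$. Their tensor character means that, under $E^a\to\mu^a{}_bE^b$,

$$
(q_{ab})\to(\det\mu)\,\mu^{-T}(q_{ab})\,\mu^{-1},\qquad U\to(\det\mu)^{1/2}U,\qquad I^a\to(\det\mu)^{-1/2}\mu^a{}_bI^b. \tag{2.1}
$$

As with the square root in [3], these functions may have several branches. We work on one branch and require covariance under transformations near the identity.

With $\hat q_{ab}=q_{ab}/\sqrt q$, the total Hamiltonian density is $N\mathcal H+N^a\mathcal H_a-A_0\cdot\mathcal G$, where

$$
\begin{aligned}
\mathcal H&=\hat q_{ab}E^a\cdot B^b+U-\pi I^aD_a\psi,\\
\mathcal H_a&=\epsilon_{abc}E^b\cdot B^c+\pi D_a\psi,\\
\xi\cdot\mathcal G&=\xi\cdot D_aE^a+\pi\rho(\xi)\psi .
\end{aligned}\tag{2.2}
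$$

Up to rescalings of the fields and the lapse, the model of [3] is the bosonic theory with

$$
q\,q^{ab}=E^a\cdot E^b,\qquad U=\Lambda\sqrt q. \tag{2.3}
$$

### 2.2 Constraint analysis

**Result I.** *Let $w_a=M\partial_aN-N\partial_aM$. In the bosonic theory,*

$$
\{\mathcal H[N],\mathcal H[M]\}=\mathcal H_a[q^{ab}w_b] \tag{2.4}
$$

*for every $q_{ab}$ and $U$. With spinors, (2.4) holds if and only if*

$$
I^aI^b=-q^{ab}+\epsilon^{abc}\hat q_{cd}I^d. \tag{2.5}
$$

*In these cases all constraints are first class.*

The constraints $\mathcal G$ and $\mathcal H_a-A_a\cdot\mathcal G$ generate gauge transformations and spatial diffeomorphisms. Their brackets with all the constraints therefore close by covariance, and only (2.4) needs a calculation.

Terms with no derivative on $N$ or $M$ cancel by antisymmetry. Such derivatives come from varying $B^a$, and from the rule $\{\int\pi X\psi,\int\pi Y\psi\}=\int\pi[X,Y]\psi$ for differential operators $X,Y$. This gives

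$$
\{\mathcal H[N],\mathcal H[M]\}=\int w_d\Big(\epsilon^{cdb}\hat q_{ba}\,E^a\cdot\frac{\partial\mathcal H}{\partial E^c}-\pi I^dI^cD_c\psi\Big). \tag{2.6}
$$

The operator $E^a\cdot\partial/\partial E^c$ generates the transformations (2.1), so its action does not depend on which functions were chosen. Writing $\mathcal H^B$ and $\mathcal H^F$ for the bosonic and spinor parts of $\mathcal H$, we have

$$
E^a\cdot\frac{\partial\mathcal H}{\partial E^c}=\tfrac12\delta^a_c(\mathcal H^B-\mathcal H^F)-\hat q_{ce}E^e\cdot B^a-\pi I^aD_c\psi. \tag{2.7}
$$

The first term drops out of (2.6) because $\hat q_{ab}$ is symmetric. In the second we use $\epsilon^{dcb}\hat q_{ce}\hat q_{ba}=q^{df}\epsilon_{fea}$. The result is

$$
\{\mathcal H[N],\mathcal H[M]\}=\int w_a\Big(q^{ab}\mathcal H_b-\pi\big(I^aI^b+q^{ab}-\epsilon^{abc}\hat q_{cd}I^d\big)D_b\psi\Big). \tag{2.8}
$$

The one-forms $w_a$ span all test one-forms, and $\pi$ and $D_b\psi$ are arbitrary at a point. This proves I.

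Equation (2.4) is the hypersurface deformation bracket [20] for the metric

$$
ds^2=N^2dt^2+q_{ab}(dx^a+N^adt)(dx^b+N^bdt). \tag{2.9}
$$

Counting constraints gives $2\dim\mathfrak g-4$ bosonic degrees of freedom per point, as in [3].

## 3 The exact Einstein-Yang-Mills sector

In this section we use the freedom in $q_{ab}$ to remove all corrections to the Einstein-Yang-Mills equations. Spinors are left for section 4.

Let $\mathfrak g$ be the complexification of a compact algebra with a positive invariant form. Choose real elements with $[\tau_i,\tau_j]=\epsilon_{ijk}\tau_k$, and normalize the form so that $\tau_i\cdot\tau_j=\delta_{ij}$. We call $E^a=\delta^a_i\tau_i$ the vacuum. There is an orthogonal decomposition

$$
\mathfrak g=\mathfrak s\oplus\mathfrak h\oplus\mathfrak m,\qquad \mathfrak k:=\mathfrak s\oplus\mathfrak h, \tag{3.1}
$$

where $\mathfrak s$ is spanned by the $\tau_i$ and $\mathfrak h$ is its centralizer. The remainder $\mathfrak m$ consists of $\mathfrak s$-multiplets of spin $j\ge\frac12$, and $[\mathfrak k,\mathfrak m]\subset\mathfrak m$.

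### 3.1 The choice of metric

If the matrix $\tilde e^a_i=E^a\cdot\tau_i$ is invertible, we can write uniquely

$$
E^a=\tilde e^a_i(\tau_i+\chi_i),\qquad \chi_i\in\mathfrak h\oplus\mathfrak m. \tag{3.2}
$$

Let $\mathcal T$ be the set of such fields with

$$
\sum_i[\tau_i,\chi_i]=0. \tag{3.3}
$$

This is the unitary gauge of spontaneously broken gauge theories [21], with $E$ as the Higgs field. The left side is a linear map onto $\mathfrak m$, so $\mathcal T$ is a manifold of codimension $\dim\mathfrak m$. It is invariant under $\mathfrak k$ and under $E\to\mu E$. It contains all $\mathfrak k$-valued fields with invertible $\tilde e$.

At a $\mathfrak k$-valued field, a gauge transformation with $\xi\in\mathfrak m$ leaves $\tilde e$ fixed to first order. It changes the left side of (3.3) by

$$
\Delta\xi=\sum_i[\tau_i,[\xi,\tau_i+\chi_i]]. \tag{3.4}
$$

We call the field *regular* if $\Delta$ is invertible on $\mathfrak m$. A sufficient condition, in terms of the Hermitian operator norm on $\mathfrak m$, is

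$$
|\chi|^2:=\sum_i\|\mathrm{ad}\,\chi_i\|^2<\tfrac34. \tag{3.5}
$$

Indeed, $\nu^2:=\sum_i\|[\tau_i,\xi]\|^2\ge\frac34\|\xi\|^2$ because $j(j+1)\ge\frac34$. Hence $|\langle\xi,\Delta\xi\rangle|\ge\nu^2-\nu|\chi|\,\|\xi\|>0$ for $\xi\ne0$. In particular, regularity fails at most on an algebraic hypersurface.

Near a regular field, the inverse function theorem shows that $(\xi,E')\mapsto e^{\mathrm{ad}\,\xi}E'$ is a biholomorphism from a neighbourhood in $\mathfrak m\times\mathcal T$ to one in $\mathfrak g^3$. Every group element near the identity factors uniquely as $e^\xi e^\eta$ with $\xi\in\mathfrak m$ and $\eta\in\mathfrak k$. We therefore have an extension rule: *every $\mathfrak k$-covariant function on $\mathcal T$ extends uniquely to a $\mathfrak g$-covariant function near the regular fields.* The extension preserves (2.1), since $\mu$ commutes with gauge transformations. We continue it along gauge orbits by covariance, which fixes the branch.

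We now define $q_{ab}$ as the extension of

$$
q\,q^{ab}=\tilde e^a_i\tilde e^b_i\quad\text{on }\mathcal T. \tag{3.6}
$$

For real $\Lambda$ and $\kappa>0$, we take

$$
\mathcal H=\hat q_{ab}\,E^a\cdot\Big(B^b-\frac\kappa2E^b\Big)+\Big(\Lambda+\frac{3\kappa}2\Big)\sqrt q. \tag{3.7}
$$

By I, this theory has the full gauge symmetry $\mathfrak g$ and only first class constraints.

### 3.2 Reduction and reality conditions

**Result II.** *In the theory (3.7), consider regular data that are gauge equivalent to*

$$
E^a=\sqrt q\,e^a_i\tau_i+\frac1\kappa(b^a+i\mathcal E^a),\qquad A_a=(\Gamma^i_a+iK^i_a)\tau_i+a_a. \tag{3.8}
$$

*Here the triad $e$ and $K$ are real, $\Gamma$ is the spin connection of $e$, the fields $a$ and $\mathcal E$ take values in the compact form of $\mathfrak h$, and $b$ is the magnetic field of $a$. For imaginary $N$ and real $N^a$, these conditions are preserved on the constraint surface as long as the data stay regular. The constraints and evolution equations are exactly those of*

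$$
\mathcal L=\sqrt{-g}\,\Big(\tfrac12R-\Lambda-\frac1{4\kappa}f_{\mu\nu}\cdot f^{\mu\nu}\Big), \tag{3.9}
$$

*where $g$ is the real Lorentzian metric (2.9) and $f$ is the curvature of $a$. Every solution of (3.9) with regular data solves the full theory.*

We first show that $\mathfrak k$-valued fields stay $\mathfrak k$-valued. At a regular field, any $\mathfrak m$-valued variation $\delta E$ is the sum of a gauge variation with $\xi\in\mathfrak m$ and an $\mathfrak m$-valued vector tangent to $\mathcal T$. The first leaves $q_{ab}$ unchanged by gauge invariance. The second leaves it unchanged because it does not alter $\tilde e$.

All other terms in the variation of $\mathcal H$ or $\mathcal H_a$ along $\mathfrak m$-valued $\delta E$ or $\delta A$ pair $\mathfrak m$ with $\mathfrak k$, so they vanish. With $A_0\in\mathfrak k$, the $\mathfrak m$-components of $\dot A$ and $\dot E$ are therefore zero. So is the $\mathfrak m$-component of $\mathcal G$. The remaining equations follow from restricting the Hamiltonian to $\mathfrak k$-valued fields.

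Put $E^a=\tilde e^a_i\tau_i+\Pi^a$ and $A=\omega^i\tau_i+a$. Then (3.7) becomes

$$
\mathcal H=e^i_aB^a_i(\omega)+\Lambda\sqrt q+\hat q_{ab}\,\Pi^a\cdot\Big(b^b-\frac\kappa2\Pi^b\Big). \tag{3.10}
$$

The first two terms are Ashtekar's constraint. The shift $\Pi\to\Pi-b/\kappa$, also used in [3], is canonical and does not change $\mathcal G$ or $\mathcal H_a$. With $\kappa\Pi=b+i\mathcal E$, the last term of (3.10) equals

$$
\frac1{2\kappa}\hat q_{ab}\big(\mathcal E^a\cdot\mathcal E^b+b^a\cdot b^b\big). \tag{3.11}
$$

No expansion has been made. This is the Einstein-Yang-Mills system in Ashtekar's variables [9], and appendix A confirms the normalization (3.9).

For $N=in$, the equations identify $\mathcal E$ with the densitized electric field and $K$, up to sign, with the extrinsic curvature. In these variables they are the usual Lorentzian equations, which have real coefficients. Real data thus have real time derivatives. The conditions (3.8) are gauge invariant by definition, so any other choice of $A_0$ preserves them too. This proves II.

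If $\mathfrak m=0$, regularity is automatic and (3.8) is a real form of the whole theory. Otherwise, restoring units gives $\kappa=g_{YM}^2/8\pi G$. The bound (3.5) then allows field strengths of order $g_{YM}^2$ in Planck units, for any $\Lambda$. For comparison, the vacuum estimate in [3] restricts electric fields to much less than $10^{-4}$ V/m.

### 3.3 A closed formula for abelian fields

The metric (3.6) is defined implicitly. For abelian gauge fields, a rational metric that makes no reference to an embedding is enough:

$$
q_{ab}=\frac{Z_a\cdot Z_b}{E^1\cdot[E^2,E^3]},\qquad Z_a=\tfrac12\epsilon_{abc}[E^b,E^c]. \tag{3.12}
$$

It satisfies (2.1). Let $\mathfrak t\subset\mathfrak h$ be the complexification of a real abelian subalgebra. For fields in $\mathfrak s\oplus\mathfrak t$, the $\mathfrak t$-components drop out of the commutators, so (3.12) agrees with (3.6). Its first variation orthogonal to $\mathfrak s\oplus\mathfrak t$ vanishes by invariance of the form.

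The proof of II now applies with no regularity condition. Every Einstein-Maxwell solution, including Kerr-Newman-de Sitter, solves the theory given by (3.7) and (3.12). This holds for $U(2)$, where the solution found in [3] differs from Reissner-Nordström, and equally for $SU(3)$.

## 4 Spinor couplings

The attempt in [3] used $I^a\propto\rho(E^a)$. For a general $E$, this fails to satisfy (2.5) in the larger algebras. The remedy is to let $I^a$ depend nonlinearly on $E$.

**Result III.** *(a) For every $\mathfrak g$ and $q_{ab}$ of section 2, equation (2.5) has a solution wherever $\det(E^a\cdot E^b)\ne0$. One may take $V$ to be a Clifford module of $\mathfrak g$, tensored with any representation.*

*(b) In the setting (3.1), let $q_{ab}$ be holomorphic near the vacuum and equal to $\delta_{ab}$ there. A representation $V$ carries a solution near the vacuum if and only if*

$$
V\cong\mathbb C^2\otimes W\quad\text{as a representation of }\mathfrak k, \tag{4.1}
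$$

*for some $\mathfrak k$-module $W$. Here $\mathbb C^2$ is the doublet of $\mathfrak s$, neutral under $\mathfrak h$.*

### 4.1 A coupling for every gauge group

Let $\gamma(\xi)\gamma(\eta)+\gamma(\eta)\gamma(\xi)=-2\,\xi\cdot\eta$ for $\xi,\eta\in\mathfrak g$. Since $\mathrm{ad}\,\xi$ is antisymmetric, it has a spin lift $\rho(\xi)$ with $[\rho(\xi),\gamma(\eta)]=\gamma([\xi,\eta])$.

Choose an oriented triad for $q_{ab}$ and write $E^a=\sqrt q\,e^a_i\phi_i$. Let $\Gamma_\phi$ be the Gram matrix $\phi_i\cdot\phi_j$. The elements $n_i=(\Gamma_\phi^{-1/2})_{ij}\phi_j$ are orthonormal. Define

$$
I^a=e^a_iI_i,\qquad I_i=\tfrac12\epsilon_{ijk}\gamma(n_j)\gamma(n_k). \tag{4.2}
$$

The vector $I^a$ is gauge covariant and does not depend on the choice of triad. The Clifford relations give $I_iI_j=-\delta_{ij}+\epsilon_{ijk}I_k$, which is (2.5). Tensoring with another representation preserves these properties, and (a) follows.

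For the original model (2.3) we have $n_i=\phi_i$, and the spinor term is

$$
\mathcal H^F=-\frac1{2\sqrt q}\,q^{ab}\epsilon_{bcd}\;\pi\,\gamma(E^c)\gamma(E^d)D_a\psi. \tag{4.3}
$$

For $so(3)$ this reduces to the standard coupling [9, 10]. In all cases $(I^ak_a)^2=-q^{ab}k_ak_b$, so the spinor equation has the light cone of (2.9) as its characteristic cone.

### 4.2 The allowed representations

Suppose that a solution exists near the vacuum. At the vacuum, $\mathfrak h$ fixes $E$, while a gauge rotation by $\tau_k$ acts on $E$ as a spatial rotation. Covariance gives

$$
[\rho(\mathfrak h),I_i]=0,\qquad[\rho(\tau_k),I_i]=\epsilon_{kij}I_j=[\tfrac12I_k,I_i]. \tag{4.4}
$$

The $I_i$ generate the algebra of $2\times2$ matrices. Hence $V=\mathbb C^2\otimes W$, and their commutant is $\mathrm{End}\,W$. By (4.4), both $\rho(\mathfrak h)$ and $\rho(\tau_k)-\frac12I_k$ act on $W$ alone, and they satisfy the commutation relations of $\mathfrak k$. This is (4.1).

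Conversely, given (4.1), set $I^a=-i\,q^{-1/2}\tilde e^a_i\,\sigma_i\otimes1$ on $\mathcal T$, and apply the extension rule of section 3.1. This solves (2.5) for the metric (3.6). For another metric $q'_{ab}$, multiply $I^a$ by the square root near the identity of the matrix $q'^{ac}q_{cb}$. That square root is an orientation preserving isometry from $q_{ab}$ to $q'_{ab}$, so (2.5) is preserved. This proves (b).

For example, the fundamental representation $(\mathbf 2,\mathbf n)$ of $SU(2n)\supset SU(2)\times SU(n)$ is allowed. So is the spinor of $Spin(3+n)$. No representation of odd dimension is allowed.

### 4.3 Spinors in the exact sector

Result II extends to spinors when $\mathfrak m$ contains only half-integer spins. This is the case for the $su(2)$ of a long root in any simple algebra.

Use the coupling of section 4.2, and split $W=W_0\oplus W_1$, where $W_0$ consists of the $\mathfrak s$-singlets. Put $V_r=\mathbb C^2\otimes W_r$, and take $\psi\in V_0$ and $\pi\in V_0^*$. Both $\rho(\mathfrak k)$ and $I^a$ preserve each $V_r$. On the other hand, $\rho(\mathfrak m)V_0$ has integer spin and so lies in $V_1$.

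An $\mathfrak m$-valued variation of $E$ gives $\delta I^a=[\rho(\xi),I^a]$ with $\xi\in\mathfrak m$. Thus every first variation out of the sector pairs $V_0$ with $V_1$ and vanishes, as does the $\mathfrak m$-component of $\mathcal G$. The restricted spinor term is the standard chiral Einstein-Cartan coupling [9, 10].

As an example, the adjoint representation of $SU(3)$ is $\mathbf 2\otimes(\mathbf 2_0\oplus\mathbf 1_+\oplus\mathbf 1_-)$. The $SU(3)$ theory with one adjoint spinor therefore contains gravity, electromagnetism and a massless Dirac field as an exact sector.

## 5 The obstruction to further reality conditions

The conditions (3.8) set the $\mathfrak m$-components to zero. In this section we show that no member of the family admits a local reality condition that keeps all of them.

We use the setting (3.1) and omit spinors. Let $q_{ab}$ and $U$ be holomorphic near the vacuum, with values $\delta_{ab}$ and a real $\Lambda$ there. Assume that their first derivatives along $\mathfrak h\oplus\mathfrak m$ vanish at the vacuum. By the argument of section 3.2, every Einstein metric with cosmological constant $\Lambda$ is then a solution. Both (2.3) and (3.7) satisfy these assumptions.

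### 5.1 The linearized equations

We expand the action (A.1) around an Einstein metric, with $A=\omega^i\tau_i+\alpha$ and $\alpha\in\mathfrak h\oplus\mathfrak m$. Up to a frame rotation, the condition $q_{ij}(\phi)=\delta_{ij}$ is solved by

$$
\phi_i=\tau_i+\chi_i+S_{ij}(\chi)\tau_j+O(\chi^3). \tag{5.1}
$$

Here $S$ is symmetric and quadratic in $\chi$. By (2.1), it is fixed by $q_{ij}(\tau+\chi)=\delta_{ij}+2S_{ij}-S_{kk}\delta_{ij}+O(\chi^3)$.

The action has no term linear in $(\chi,\alpha)$, so these fields decouple from the metric perturbations. Their quadratic Lagrangian is

$$
\chi_i\cdot D\alpha\wedge\Sigma^i+\tfrac12\tau_i\cdot[\alpha\wedge\alpha]\wedge\Sigma^i+\big(\Psi^{ij}S_{ij}(\chi)+Q(\chi)\big)\mathrm{vol}, \tag{5.2}
$$

where $\Psi$ is the self-dual Weyl curvature and $Q$ is a quadratic form with constant coefficients.

We impose (3.3), and put $a=\alpha^{\mathfrak h}$, $f=da$ and $\beta=\chi^{\mathfrak h}_i\Sigma^i$. Appendix B eliminates $\alpha^{\mathfrak m}$. The equations for the gauge invariant fields $\Phi=(\chi,f)$ are

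$$
d\beta=0,\qquad df=0,\qquad f^{\rm sd}=M_1\chi,\qquad\Box\chi^{\mathfrak m}=M_2\chi. \tag{5.3}
$$

The $M_r$ are covariant algebraic maps, affine in $\Psi$ and independent of the anti-self-dual Weyl curvature. A multiplet of spin $j$ in $\mathfrak m$ contributes to $\chi^{\mathfrak m}$ an unprimed spinor of spin $j+1$, and one of spin $j-1$ if $j\ge1$. Such higher spin fields were found in [7].

By a *local reality condition* we mean an equation $\Phi=C\bar\Phi$ with the following properties:

- $C$ is a covariant linear differential operator of any finite order. Its coefficients are polynomial in the curvature and its derivatives.
- On every real Lorentzian Einstein background with constant $\Lambda$, equations (5.3) and their derivatives imply that $C\bar\Phi$ solves (5.3) and that $C\overline{C\bar\Phi}=\Phi$.

These properties say that $\Phi\mapsto C\bar\Phi$ is a conjugation on the solutions, so that the real solutions are exactly half of the complex ones. The condition $f=\bar f$ of Maxwell theory is an example.

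**Result IV.** *If a local reality condition exists, then $\mathfrak m=0$ and the trace-free part of $q_{ij}(\tau+\chi)$ is $O(\chi^3)$. In particular, none exists for simple $\mathfrak g\ne\mathfrak s$, and none exists in the model (2.3) for any $\mathfrak g\neq\mathfrak s$.*

We may use complex backgrounds in the proof. The symmetrized derivatives of the two Weyl spinors at a point are free coordinates on the jets of Einstein metrics [22]. Real Lorentzian jets are those for which the two sets are complex conjugate. After (5.3) is used to eliminate dependent derivatives of $\Phi$, the requirements on $C$ are polynomial identities in these coordinates, so they hold for complex jets too.

Thus $C$ is an invertible map from solutions of the *primed* system to solutions of (5.3). The primed system is (5.3) with the two chiralities exchanged and the constants conjugated.

### 5.2 Propagation through a gravitational wave

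Consider the metrics

$$
g=\Omega^2\hat g,\qquad\hat g=2\,d\zeta\,d\bar\zeta-2\,du\,\vartheta,\qquad\vartheta=dv+H(u,\zeta,\bar\zeta)\,du. \tag{5.4}
$$

Write $y=\zeta+\bar\zeta$, $\partial=\partial_\zeta$ and $\bar\partial=\partial_{\bar\zeta}$. The metric is Einstein in the following cases, which are the pp-waves and the Siklos waves [23]:

$$
\begin{aligned}
\Lambda=0:&\quad\Omega=1,&&\partial\bar\partial H=0,\\
\Lambda\ne0:&\quad\Omega^2=-\frac6{\Lambda y^2},&&y\,\partial\bar\partial H=(\partial+\bar\partial)H.
\end{aligned}\tag{5.5}
$$

A basis of self-dual forms, of spin weights $+1,0,-1$, is

$$
du\wedge d\zeta,\qquad du\wedge\vartheta-d\zeta\wedge d\bar\zeta,\qquad\vartheta\wedge d\bar\zeta. \tag{5.6}
$$

Only the last is not closed, and its derivative is proportional to $\partial H$. The self-dual connection of $\hat g$ is therefore $-X\,\partial H\,du$, where $X$ is a nonzero multiple of the spin raising operator. The only component of $\Psi$ is a nonzero multiple of $\Omega^{-2}\partial^2H$, and it raises the spin weight by two.

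We take all fields proportional to $e^v$ and reduce (5.3) to an evolution equation in $u$.

For $\beta$, the equation $d\beta=0$ is equivalent to its contraction with $\partial_v$, by Cartan's formula. In the basis (5.6) it reads

$$
\beta_0=-\partial\beta_-,\qquad\beta_+=\partial\beta_0,\qquad(\partial_u-H)\beta_-=-\bar\partial\beta_0. \tag{5.7}
$$

For $f$, we use the potential $a=\iota_{\partial_v}f$, which has $a_v=0$. The self-dual components are

$$
f_-=a_{\bar\zeta},\qquad2f_0=\bar\partial a_\zeta-\partial a_{\bar\zeta}-a_u,\qquad f_+=(\partial_u-H)a_\zeta-\partial a_u. \tag{5.8}
$$

Hence $f^{\rm sd}=M_1\chi$ determines $a_{\bar\zeta}$ and $a_u$, and it evolves $a_\zeta$.

For $\chi^{\mathfrak m}$, we use components in the rescaled null frame. Then $\nabla=\hat\nabla+\Upsilon$, where $\Upsilon$ along a vector $k$ is, up to sign, the spin generator of $k^\flat\wedge d\ln\Omega$. Its frame components do not depend on $H$, and $\Upsilon_v$ is proportional to the nilpotent matrix $X$. We find

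$$
\begin{aligned}
\Omega^2\Box&=\hat\Box+2(\Upsilon^\mu+\partial^\mu\ln\Omega)\hat\nabla_\mu+\Upsilon^\mu\Upsilon_\mu\\
&=-2(1+\Upsilon_v)(\partial_u-H-X\partial H)+L_\perp,
\end{aligned}\tag{5.9}
$$

where $L_\perp$ contains neither $H$ nor $\partial_u$.

Altogether, the free data $\varphi=(\beta_-,\chi^{\mathfrak m},a_\zeta)$ obey

$$
\partial_u\varphi=(L+T_H)\varphi. \tag{5.10}
$$

Both $L$ and $T_H$ are differential operators in $\zeta,\bar\zeta$. The first is independent of $H$, and the second is linear in $H$. From now on $X$ acts only on $\chi^{\mathfrak m}$. If $\partial^2H=0$, then $\Psi=0$ and

$$
T_H=H+X\partial H=H(\zeta+X,\bar\zeta) \tag{5.11}
$$

for polynomial $H$. In the primed system, similarly, $T'_H=H(\zeta,\bar\zeta+X')$ whenever $\bar\partial^2H=0$.

For general $H$, the operator $T_H$ is block triangular, since nothing sources $\beta_-$ and $a_\zeta$ sources nothing else. Its diagonal block on $\chi^{\mathfrak m}$ is

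$$
H+X\,\partial H+Y\,\partial^2H, \tag{5.12}
$$

where $Y$ is a matrix function of $y$ that raises the spin weight by at least two.

If $\mathfrak m=0$, rotation covariance gives $\Psi^{ij}S_{ij}=\Psi^{ij}c(\chi_i,\chi_j)$ for a symmetric form $c$ on $\mathfrak h$. The whole of $T_H$ then has the form (5.12) with $X=0$. In this case $Y$ maps $\beta_-$, of weight $-1$, to $a_\zeta$, of weight $+1$, by a nonzero multiple of $c$.

### 5.3 Comparison of the two chiralities

Take the profile $\varepsilon\,w(u)H(\zeta,\bar\zeta)$, with $w$ arbitrary. After the evolution equation is used to remove $u$-derivatives, $C$ acts on the free data as

$$
C=C_0+\varepsilon\sum_{k=0}^nw^{(k)}(u)\,C_{1,k}+O(\varepsilon^2). \tag{5.13}
$$

The coefficients are $u$-independent operators, and $C_0$ is invertible and independent of $H$. Since $C$ maps solutions to solutions, the terms of order $\varepsilon$ satisfy

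$$
\sum_kw^{(k+1)}C_{1,k}=\sum_kw^{(k)}(LC_{1,k}-C_{1,k}L')+w\,(T_HC_0-C_0T'_H). \tag{5.14}
$$

The derivatives of $w$ at a point are independent. Starting with the highest, we find that every $C_{1,k}$ vanishes, and so

$$
T_H=C_0T'_HC_0^{-1}. \tag{5.15}
$$

The substitution $\bar\zeta\to\bar\zeta+X'$ respects products. Therefore *any polynomial relation among polynomial Einstein profiles with $\bar\partial^2H=0$ also holds among the operators $T_H$.* It then holds among the blocks (5.12) as well.

Let $\Theta(H)$ be (5.12) minus $H(\zeta+X,\bar\zeta)$, and put $P=Y-\frac12X^2$. Taylor's formula gives

$$
\Theta(H)=P\,\partial^2H-\tfrac16X^3\partial^3H-\tfrac1{24}X^4\partial^4H-\cdots. \tag{5.16}
$$

For $\Lambda=0$, we use the profiles $\zeta$, $\zeta^2$ and $\zeta^3$. The relations $T_{\zeta^n}=T_\zeta^n$ give $\Theta(\zeta^2)=2P=0$ and $\Theta(\zeta^3)=6\zeta P-X^3=0$.

For $\Lambda\ne0$, we use

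$$
H_1=\zeta-\bar\zeta,\quad H_2=\zeta\bar\zeta,\quad H_3=\zeta^3+3\zeta^2\bar\zeta,\quad H_4=\zeta^4+2\zeta^3\bar\zeta. \tag{5.17}
$$

These solve (5.5) and are affine in $\bar\zeta$. Since $2H_3-H_1^3-6H_1H_2=y^3$ and $H_1^2+4H_2=y^2$, they satisfy the first of the relations

$$
(2H_3-H_1^3-6H_1H_2)^2=(H_1^2+4H_2)^3,\qquad H_4=H_1H_3+3H_2^2. \tag{5.18}
$$

The second follows by expansion. Write $\Theta_r=\Theta(H_r)$ and note that $\Theta_1=\Theta_2=0$. The first relation becomes

$$
\big((y+X)^3+2\Theta_3\big)^2=(y+X)^6. \tag{5.19}
$$

Both $X$ and $\Theta_3$ strictly raise the spin weight. If $\Theta_3$ were nonzero, its component of lowest weight would be annihilated by $4y^3$, which is impossible. Hence $\Theta_3=0$, and the second relation then gives $\Theta_4=0$. Explicitly,

$$
\Theta_3=6yP-X^3,\qquad\Theta_4=12\zeta yP-(4\zeta+2\bar\zeta)X^3-X^4. \tag{5.20}
$$

It follows that $0=2\zeta\Theta_3-\Theta_4=(2y+X)X^3$, and $2y+X$ is invertible.

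For every $\Lambda$ we have thus shown that

$$
X^3=0,\qquad Y=\tfrac12X^2. \tag{5.21}
$$

If $\mathfrak m\ne0$, then $\chi^{\mathfrak m}$ contains a spin $j+1\ge\frac32$, on which $X^3\ne0$. So $\mathfrak m=0$. Then $X=0$ and $Y=0$, which means $c=0$, and the trace-free part of $S_{ij}$ vanishes. In the model (2.3), $S_{ij}=-\frac12\chi_i\cdot\chi_j$, so $c\ne0$ unless $\mathfrak h=0$. This proves IV.

The result is sharp, because for $\mathfrak m=0$ the theory (3.7) has the real form (3.8).

## 6 Conclusions

Closure of the constraint algebra depends only on the tensor character of the metric. Using this freedom, we obtained Lorentzian Einstein-Yang-Mills theory as an exact sector for any compact gauge algebra containing $su(2)$. The same observation gave the spinor coupling that was missing in [3].

The construction has limits. The metric (3.6) is not polynomial, and it depends on the conjugacy class of the embedding. Nothing here selects the gauge group. For a simple group, the real theory is an invariant sector of a larger complex one, and we make no claim about its stability against complex perturbations.

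Result IV shows that this last restriction cannot be removed within the family by a local reality condition on all the fields. It does not cover nonlocal conditions, conditions imposed only on a fixed symmetric background as in [5, 16], or Hamiltonians outside the form (2.2).

## Appendix A: The covariant action

Write $E^a=\sqrt q\,e^a_i\phi_i$. By (2.1), $q_{ij}(\phi)=\delta_{ij}$ and $U(E)=\sqrt q\,U(\phi)$. Define

$$
\theta^0=Ndt,\qquad\theta^i=e^i_a(dx^a+N^adt),\qquad\Sigma^i=\tfrac12\epsilon_{ijk}\theta^j\wedge\theta^k-\theta^0\wedge\theta^i,
$$

and let $\mathrm{vol}=\theta^0\wedge\theta^1\wedge\theta^2\wedge\theta^3$. Then $F\wedge\Sigma^i=F_i\,\mathrm{vol}$, where $F_i=F_{0i}-\frac12\epsilon_{ijk}F_{jk}$ in frame components.

After an integration by parts, the bosonic canonical Lagrangian is

$$
E^a\cdot(F_{ta}-N^bF_{ba})-N\mathcal H=N\sqrt q\,\big(\phi_i\cdot F_i-U(\phi)\big).
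$$

The action is therefore

$$
S=\int\phi_i\cdot F\wedge\Sigma^i-U(\phi)\,\mathrm{vol},\qquad q_{ij}(\phi)=\delta_{ij}. \tag{A.1}
$$

It is invariant under local $SO(4,\mathbb C)$ rotations of the frame, with $\phi_i$ rotating like $\Sigma^i$. Our choice of frame was thus only a gauge choice.

For (3.7) restricted to $\mathfrak k$, we have $\phi_i=\tau_i+\chi_i$ and $U=\Lambda-\frac\kappa2\chi_i\cdot\chi_i$. The equation for $\omega$ makes it the self-dual Levi-Civita connection, and then $F^i(\omega)\wedge\Sigma^i=\frac12R\,\mathrm{vol}$ [11]. The equation for $\chi$ gives $\chi_i=-f_i/\kappa$, which leaves

$$
-\frac1{2\kappa}f_i\cdot f_i\,\mathrm{vol}=-\frac1{4\kappa}f_{\mu\nu}\cdot f^{\mu\nu}\,\mathrm{vol}+\frac1{2\kappa}f\wedge f. \tag{A.2}
$$

The last term, with gauge indices contracted, is topological. For $N=in$ we obtain (3.9), up to an overall factor $i$.

## Appendix B: The wave equation for the remaining fields

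Varying $\alpha^{\mathfrak m}$ in (5.2) gives

$$
D(\chi^{\mathfrak m}_i\Sigma^i)+[\alpha^{\mathfrak m},\tau_i]\wedge\Sigma^i=0. \tag{B.1}
$$

Consider a multiplet of spin $j$. The field $\chi$ has spins in $1\otimes j$, and (3.3) removes spin $j$. Call the remaining parts $\chi^\pm$, of spins $j\pm1$. The one-form $\alpha$ has one primed index and unprimed parts $\alpha^\pm$ of spins $j\pm\frac12$.

The form $\Sigma^i$ acts on a covector as the spin generator on its unprimed index. The second term in (B.1) is therefore a nonzero multiple of the spin-orbit operator on $\frac12\otimes j$, applied to $\alpha$. The eigenvalues of that operator are $j/2$ and $-(j+1)/2$, so it is invertible. Matching spins gives

$$
\alpha^+_{A'B\dots}=c_+\nabla^A{}_{A'}\chi^+_{AB\dots},\qquad\alpha^-_{A'AB\dots}=c_-\nabla_{A'(A}\chi^-_{B\dots)}. \tag{B.2}
$$

The constants $c_\pm$ are nonzero, because $k\wedge\chi_i\Sigma^i$ cannot vanish for all covectors $k$ unless $\chi=0$.

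The equation for $\chi^\pm$ equates the adjoint of the corresponding operator in (B.2), applied to $\alpha^\pm$, to an algebraic expression that is linear in $\chi$ and affine in $\Psi$. We now use $\nabla^{AA'}\nabla_{BA'}=\frac12\delta^A_B\Box+\text{curvature}$. On unprimed spinors, this curvature term contains only $\Psi$ and $\Lambda$ [22].

Up to sign, the coefficient of $\Box$ is $\frac12$ for $\chi^+$, and $(n+2)/(2n+2)$ for $\chi^-$ with $n=2j-2$ indices. Both are nonzero, which gives the last equation in (5.3).

## References

[1] A. Ashtekar, Phys. Rev. Lett. 57 (1986) 2244.

[2] P. Peldán, *Ashtekar's variables for arbitrary gauge group*, hep-th/9204069.

[3] S. Chakraborty and P. Peldán, *Gravity and Yang-Mills theory: two faces of the same theory?*, gr-qc/9403002.

[4] L. Smolin, *The Plebanski action extended to a unification of gravity and Yang-Mills theory*, arXiv:0712.0977.

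[5] A. Torres-Gomez and K. Krasnov, *Gravity-Yang-Mills-Higgs unification by enlarging the gauge group*, arXiv:0911.3793.

[6] A. Torres-Gomez, K. Krasnov and C. Scarinci, *A unified theory of non-linear electrodynamics and gravity*, arXiv:1011.3641.

[7] K. Krasnov, *Spontaneous symmetry breaking and gravity*, arXiv:1112.5097.

[8] K. Krasnov and R. Percacci, *Gravity and unification: a review*, arXiv:1712.03061.

[9] A. Ashtekar, J. D. Romano and R. S. Tate, Phys. Rev. D 40 (1989) 2572.

[10] T. Jacobson, Class. Quantum Grav. 5 (1988) L143.

[11] R. Capovilla, J. Dell, T. Jacobson and L. Mason, Class. Quantum Grav. 8 (1991) 41.

[12] D. C. Robinson, Class. Quantum Grav. 11 (1994) L157; J. Math. Phys. 36 (1995) 3733.

[13] F. Tennie and M. N. R. Wohlfarth, *Consistent matter couplings for Plebanski gravity*, arXiv:1009.5595.

[14] F. Nesti and R. Percacci, *Chirality in unified theories of gravity*, arXiv:0909.4537.

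[15] K. Krasnov and E. Mitsou, *Deformations of GR, geometrodynamics and reality conditions*, arXiv:2012.05706.

[16] S. H. Alexander and A. Hell, *Embracing complexity: a prescription to live with complex extensions of gravity*, arXiv:2612.29765.

[17] A. Ochirov and E. Skvortsov, *Chiral approach to massive higher spins*, arXiv:2207.14597.

[18] L. Cangemi, M. Chiodaroli, H. Johansson, A. Ochirov, P. Pichini and E. Skvortsov, *Compton amplitude for rotating black hole from QFT*, arXiv:2312.14913.

[19] W. Delplanque, *(Non)-minimal gauge and gravitational cubic interactions of massive higher-spin fields*, arXiv:2612.12885.

[20] S. A. Hojman, K. Kuchař and C. Teitelboim, Ann. Phys. 96 (1976) 88.

[21] S. Weinberg, Phys. Rev. D 7 (1973) 1068.

[22] R. Penrose and W. Rindler, *Spinors and Space-Time*, vol. 1, Cambridge University Press (1984), sections 4.9, 5.10 and 5.11.

[23] S. T. C. Siklos, in *Galaxies, Axisymmetric Systems and Relativity*, ed. M. A. H. MacCallum, Cambridge University Press (1985).
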